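# Convergence of Truncated Sinkhorn Schemes for Wasserstein Gradient Flows

Claude

*Autonomous unpublished manuscript*

**Abstract.** Entropic smoothing turns each implicit Euler step of a Wasserstein gradient flow into a scaling problem, which is solved by Sinkhorn iterations. With time step $\tau$ and regularization $\varepsilon$, one step takes of the order of $\tau/\varepsilon$ iterations, and the existing convergence theory supposes that every step is solved exactly. This article shows that the steps need not be solved. We carry the scaling over from one step to the next, stop after $L\ge1$ iterations, and output the mean of the mass-preserving iterates. Our first contribution is a proof that, for nonlinear Fokker–Planck equations with Lipschitz pressure and rough positive data, this scheme converges to the gradient flow when $\varepsilon/\tau\to0$ and $L\varepsilon/\tau^2\to\infty$. The whole flow thus costs barely more than a single step, and one iteration per step suffices when $\tau^2\ll\varepsilon\ll\tau$. Our second contribution is that both conditions are necessary. For linear diffusion we also prove an error bound, and show that at the threshold the scheme converges to a damped quasilinear wave equation.

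## 1. Introduction

### 1.1. Motivation

The scheme of Jordan, Kinderlehrer and Otto (JKO) [16] builds solutions of diffusion equations from a sequence of optimal transport problems. Peyré [20] made it practical on large grids by adding an entropy of strength $\varepsilon$ to each problem. A step can then be computed by Sinkhorn iterations, which only require Gaussian convolutions and pointwise operations [9]. Carlier, Duval, Peyré and Schmitzer [6] proved that the smoothed scheme converges to the gradient flow if $\varepsilon|\log\varepsilon|=O(\tau^2)$.

That theorem concerns exact minimizers, while the computational cost lies in the inner iterations that approximate them. These iterations slow down precisely in the regime where the scheme is consistent. Set $\kappa=2\tau/\varepsilon$. For the heat equation near the uniform state, one iteration multiplies the Fourier mode $\xi$ of the error by $\frac{\kappa}{1+\kappa}e^{-2\pi^2\varepsilon|\xi|^2}$. Reducing the error of a step by a fixed factor therefore takes about $\kappa$ iterations, and doing so at every step takes about $\kappa/\tau$. This article determines how many iterations are really needed.

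### 1.2. Related Work

*Entropic JKO schemes.* Baradat, Hraivoronska and Santambrogio [5] weakened the condition of [6] to $\varepsilon=o(\tau)$, and showed that $\varepsilon\propto\tau$ adds a linear diffusion. Baradat and Cherf [4] obtained a rate for displacement semiconvex energies. Both works assume exact steps. Inexact JKO steps have been studied under summability conditions on the errors [11], and with stochastic solvers that approximate each step to a controlled accuracy [13]. Our inner loop may be far too short to solve its step.

*Single-loop Sinkhorn methods.* Interleaving a few Sinkhorn iterations with an outer update has been analyzed for optimization on transport polytopes [3], for annealing [8], and for model predictive control [15]. These results concern finite-dimensional problems. We know of no result for a truncated entropic JKO scheme as $\varepsilon,\tau\to0$.

*Relaxation limits.* The threshold found below resembles that of the Du Fort–Frankel scheme [12], and the critical limit resembles the relaxation models of [7]. Several tools in the proofs are borrowed:

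- The one-step inequality is a localized relative of Csiszár's monotonicity property for iterated entropic projections [10].
- The use of a supersolution inequality together with a mass bound comes from the theory of chemotaxis systems [17, 22].
- The chain rule follows Alt and Luckhaus [1].
- The error estimate uses the relative entropy method, as in [18].

### 1.3. Contribution

We study the scheme with $L$ warm-started iterations per step (Definition 2.2). Its behavior is governed by $\varepsilon/\tau$ and by
$$\theta=\frac{\kappa\tau}{L}=\frac{2\tau^2}{L\varepsilon}=\frac{\kappa}{\text{number of iterations per unit time}}.$$

Our first contribution (Theorem 2.11) is that the scheme converges strongly to the gradient flow when $\varepsilon/\tau\to0$ and $\theta\to0$, for any choice of $L\ge1$. The total number of iterations may thus be any diverging multiple of $\kappa$, in place of $\kappa/\tau$. If $\varepsilon\propto\tau$, one iteration per step always suffices and the limit is the equation of [5]. The limit solution need not be regular, and no displacement convexity is used. The proof relies on an exact inequality for the *logarithm* of the density, valid for all values of the parameters.

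Our second contribution (Theorem 3.1) is the converse. From a cold start, and for every smooth positive non-stationary datum, both conditions are necessary. With $L=1$ the scheme converges exactly when $\tau^2\ll\varepsilon\ll\tau$, a range disjoint from the one treated in [6]. For linear diffusion, Theorem 3.2 gives an explicit error bound. It also identifies the limit at the threshold, which shows that a better initialization does not restore convergence there.

Our class of energies is in some respects narrower than those of [5, 6]. We work on the torus, with a smooth potential and a Lipschitz pressure that is non-degenerate at very small and very large densities. The porous medium equation without drift is covered, including compactly supported data, after a shift of the density (Corollary 2.13). Hard congestion is not covered.

### 1.4. Notation

We work on $\mathbb T=\mathbb R^n/\mathbb Z^n$ and identify functions on $\mathbb T$ with periodic functions. An integral without a domain is over $\mathbb T$, and $\|\cdot\|_r$ is the norm of $L^r(\mathbb T)$. We write $\mathrm{KL}(a|b)=\int (a\log(a/b)-a+b)$, so that $\mathrm{KL}(a|b)\ge\|\sqrt a-\sqrt b\|_2^2$. The Gibbs kernel and its tilts by a continuous function $V$ are
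$$Kf(x)=(\pi\varepsilon)^{-n/2}\int_{\mathbb R^n}e^{-|x-y|^2/\varepsilon}f(y)\,dy,\qquad K_Vf=\frac{K(e^{-\kappa V}f)}{Ke^{-\kappa V}}.$$
We write $K_V(x,dy)$ for the corresponding probability measure on $\mathbb R^n$, and $K_V^*$ for the adjoint of $K_V$.

Throughout, $(\tau,\varepsilon,L)$ runs along a sequence with $\tau\to0$, with $\varepsilon/\tau$ bounded, and with $N=T/\tau$ an integer for a fixed $T>0$. We omit the index of this sequence and assume $\tau$ small. Constants $c,C>0$ do not depend on $(\tau,\varepsilon,L)$.

## 2. Truncated Entropic Gradient Flows

### 2.1. Set-up

**Assumption 2.1 (Free Energy).** Let $F(\rho)=\int (v\rho+u(\rho))$ with $v\in C^\infty(\mathbb T)$ and $u\in C^2((0,\infty))$. For some $\Lambda>0$, the pressure $p(s)=su'(s)-u(s)$ satisfies:

- $0\le p'\le\Lambda$;
- $p'$ has finitely many zeros;
- $p'\ge1/\Lambda$ outside a compact subset of $(0,\infty)$.

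We normalize $u'(1)=0$ and $p(0^+)=0$, moving a constant into $v$ if necessary.

For $\alpha\ge0$ consider the equation
$$\partial_t\rho=\Delta\big(p(\rho)+\alpha\rho\big)+\operatorname{div}(\rho\nabla v),\qquad\rho|_{t=0}=\rho_0.\tag{2.1}$$
The gradient flow of $F$ is the case $\alpha=0$. A *weak solution* is a measurable family of probability densities that satisfies (2.1) against test functions in $C_c^\infty([0,T)\times\mathbb T)$.

The entropic JKO step from $\mu$ minimizes $\kappa^{-1}\mathrm{KL}(\gamma|K)+F(\nu)$ over plans $\gamma$ with first marginal $\mu$, where $\nu$ is the second marginal. Its optimality system is
$$\gamma=a(x)K(x,y)b(y),\qquad aKb=\mu,\qquad \nu=bKa,\qquad b=e^{-\kappa(u'(\nu)+v)}.$$
The generalized Sinkhorn algorithm solves this system alternately for $a$ and $b$.

**Definition 2.2 (Truncated Scheme).** Let $\rho_0$ be a probability density with $\log\rho_0\in L^1$, and let $q_0\in C^\infty(\mathbb T)$. Set $\rho^0=\rho_0$ and $b_0=e^{-\kappa q_0}$; the choice $q_0=0$ is called the *cold start*. For $k\ge0$ and $j$ in the block $B_k=\{kL,\dots,(k+1)L-1\}$, define
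$$a_j=\frac{\rho^k}{Kb_j},\qquad \nu_j=b_jKa_j,\qquad b_{j+1}=\frac{r_{j+1}}{Ka_j},\qquad \rho^{k+1}=\frac1L\sum_{j\in B_k}\nu_j.\tag{2.2}$$
Here $r_{j+1}(x)>0$ is the unique solution $r$ of
$$\log r+\kappa\big(u'(r)+v(x)\big)=\log Ka_j(x).$$
The interpolation is $\rho^\tau(t)=\rho^k$ for $t\in[k\tau,(k+1)\tau)$.

The updates of $a$ and $b$ are those of [6, §4.2], and $r_{j+1}$ is the KL proximal map applied to $Ka_j$. The output of a step is built from the $\nu_j$, which are continuous positive probability densities, and not from the $r_j$. For $L=1$ it is simply $\rho^{k+1}=\nu_k$.

We assign to each iteration the duration $h$, so that
$$h=\tau/L,\qquad\theta=\kappa h.\tag{2.3}$$
Let $\Phi(g)=u'(e^g)$, whose derivative is $p'(e^g)$. It is an increasing homeomorphism of $\mathbb R$ with $\Phi(0)=0$ and
$$|\Phi(g)|\le\Lambda|g|\le C(1+|\Phi(g)|).$$
Its inverse $\Gamma$ satisfies $|\Gamma(x)-\Gamma(y)|\le\eta+C_\eta|x-y|$ for every $\eta>0$. Put
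$$g_j=\log r_j,\qquad f_j=\Phi(g_j),\qquad q_j=f_j+v,$$
with $f_0=q_0-v$ and $g_0=\Gamma(f_0)$. Then $b_j=e^{-\kappa q_j}$, and (2.2) gives
$$\kappa(f_{j+1}-f_j)+g_{j+1}=\log\nu_j.\tag{2.4}$$
Formally, the scheme discretizes $\partial_t\rho=\operatorname{div}(\rho\nabla q)$ coupled with $\theta\,\partial_tq=\log(\rho/r)$ and $q=u'(r)+v$. Thus $\theta$ is the delay with which the potential $q$ responds to the density.

### 2.2. Preliminary Results

For smooth $V$ and continuous $f,q$, define
$$S_V(f)=K_Vf-K_{V+f}f,\qquad f^\flat=-\frac1\kappa\log K_Ve^{-\kappa f},\qquad G(q)=\log Ke^{-\kappa q}+\kappa q.\tag{2.5}$$
Jensen's inequality gives $0\le K_Vf-f^\flat\le S_V(f)$. For smooth functions, $S_V(f)\approx\tau|\nabla f|^2$ is a dissipation and $G(q)/L\approx\frac\theta2|\nabla q|^2$ is a kinetic energy. Appendix A collects the estimates on these quantities that remain true for rough functions. Note that
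$$G(V+f)=G(V)+\kappa(f-K_Vf)+\kappa(K_Vf-f^\flat).\tag{2.6}$$
We write $G_j=G(q_j)$ and $I_j=\tau^{-1}\int S_v(f_j)$.

**Lemma 2.3 (Kinetic Energy).** We have $0\le\int G_j\le C\kappa\tau(1+\|f_j\|_1+I_j)$. For smooth $\varphi\ge0$,
$$-C_\varphi\tau(1+\|f_j\|_1)\le\int\varphi G_j\le C_\varphi\int G_j+C_\varphi\tau(1+\|f_j\|_1).$$

*Proof.* The upper bound on $\int G_j$ follows from (2.6) with $V=v$ and Lemma A.1(a,b). For the other bounds, write
$$G_j=(\log Kb_j-K\log b_j)-\kappa(Kq_j-q_j).$$
The first term is non-negative and has the same integral as $G_j$. The second is estimated using the symmetry of $K$ and $\|K\varphi-\varphi\|_\infty\le C_\varphi\tau/\kappa$. ∎

For smooth $\varphi>0$ and continuous $g$, set
$$D_\varphi(g)=\frac1\tau\int\varphi\,\Big(w+\log K_{\Phi(g)+v}\,e^{-w}\Big),\qquad w=g-\log\varphi.\tag{2.7}$$

**Lemma 2.4 (Dissipation).** For $s\in[0,1]$ let $V=v-\frac s\kappa\log\varphi$ and $f=\Phi(g)+\frac s\kappa g$, and define
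$$D^s_\varphi(g)=\frac1\tau\int(\varphi-K_V^*\varphi)\,w+\frac1\tau\int\varphi\,(K_V-K_{V+f})g+\frac1\tau\int\varphi\,(K_{V+f}-K_V)\log\varphi.\tag{2.8}$$
Then $D_\varphi=\int_0^1D_\varphi^s\,ds\ge D^0_\varphi$, and
$$D_\varphi^s(g)\ge\frac{c_\varphi}\tau\int S_V(f)-C_\varphi(1+\|g\|_1).\tag{2.9}$$

*Proof.* The right side of (2.8) equals $\tau^{-1}\int\varphi(w-K_{V+f}w)$. The function $s\mapsto\log K_{\Phi(g)+v}e^{-sw}$ is convex, with derivative $-K_{V+f}w$. This proves the first claim.

The first term of (2.8) is at least $-C_\varphi(1+\|g\|_1)$ by Lemma A.1(a). Since $(\Lambda+s/\kappa)g-f$ is a non-decreasing function of $g$, Lemma A.3 gives
$$(\Lambda+s/\kappa)(K_V-K_{V+f})g\ge S_V(f).$$
By Lemma A.2(c), the third term is at least $-C_\varphi\int\big(S+\sqrt{S/\tau}\big)$ with $S=S_V(f)$. Young's inequality gives (2.9). ∎

### 2.3. A Priori Estimates

#### 2.3.1. One Step

**Proposition 2.5.** For every smooth $\varphi>0$ and every $j\in B_k$,
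$$\int\varphi\,(\log\nu_j-\log\rho^k)\ge\int\varphi\,(G_{j+1}-G_j)+\tau D_\varphi(g_{j+1}).\tag{2.10}$$

*Proof.* Since $\nu_j=K_{q_j}^*\rho^k$, the function $m=\rho^kK_{q_j}(\varphi/\nu_j)$ has the same integral as $\varphi$. Hence $\int\varphi\log(m/\varphi)\le0$.

By (2.2), $b_j/\nu_j=1/Ka_j=b_{j+1}/r_{j+1}$. Therefore
$$m=\rho^k\,\frac{Kb_{j+1}}{Kb_j}\,K_{q_{j+1}}(\varphi/r_{j+1}).$$
By (2.4),
$$\log Kb_{j+1}-\log Kb_j=G_{j+1}-G_j+g_{j+1}-\log\nu_j.$$
Inserting these two identities in $\int\varphi\log(m/\varphi)\le0$ gives (2.10). ∎

#### 2.3.2. Multiple Steps

Let $\ell^0=\log\rho_0$ and $\ell^{k+1}=L^{-1}\sum_{j\in B_k}\log\nu_j$. By concavity, $\ell^k\le\log\rho^k$, so (2.10) remains true with $\ell^k$ in place of $\log\rho^k$. Averaging over a block gives
$$y_{k+1}-y_k\ge h\sum_{j\in B_k}D_\varphi(g_{j+1}),\qquad y_k=\int\varphi\Big(\ell^k-\frac{G_{kL}}L\Big).\tag{2.11}$$

**Proposition 2.6 (Stability).** Suppose that $\theta$ is bounded or that $q_0=0$. Then
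$$\max_{k\le N}\|\ell^k\|_1+\max_{k<N}\frac1L\sum_{j\in B_k}\|\log\nu_j\|_1+h\sum_{j=1}^{NL}\big(\|g_j\|_1+I_j\big)\le C.\tag{2.12}$$
Moreover $\theta\|f_j\|_1\le C(1+\theta)$ for $j\le NL$.

*Proof.* Let $E_k=2-\int\ell^k$. Since $|x|\le2e^x-x$, the number $E_k$ bounds $\|\ell^k\|_1$, and $E_{k+1}$ bounds the mean of $\|\log\nu_j\|_1$ over $B_k$.

The functions $f_{j+1}$ and $g_{j+1}$ have the same sign, so (2.4) gives
$$\kappa|f_{j+1}|+|g_{j+1}|\le\kappa|f_j|+|\log\nu_j|.$$
For $J\le ML$ it follows that
$$\theta\|f_J\|_1+h\sum_{j=1}^J\|g_j\|_1\le\theta\|f_0\|_1+\tau\sum_{k=1}^ME_k.\tag{2.13}$$
We deduce that $h\sum_{j=1}^{ML}\|g_j\|_1\le C+C\tau\sum_{k=1}^ME_k$. For $\theta\le1$ this comes from the second term on the left of (2.13). For $\theta\ge1$ it comes from the first term and $|g_j|\le C(1+|f_j|)$.

Now sum (2.11) with $\varphi=1$ and use (2.9) with $s=0$. We have $\int G_{ML}\ge0$, and $L^{-1}\int G_0\le C$ by Lemma A.1(b). Thus
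$$E_M+c\,h\sum_{j=1}^{ML}I_j\le C+C\tau\sum_{k=1}^ME_k.$$
The discrete Gronwall lemma and (2.13) conclude the proof. ∎

### 2.4. Convergence

In the rest of Section 2 we assume $\theta\to0$. We set $g^\tau(t)=g_{j+1}$ and $f^\tau(t)=f_{j+1}$ on $(jh,(j+1)h]$, and $\ell^\tau(t)=\ell^k$ on $[k\tau,(k+1)\tau)$. Write $Q=(0,T)\times\mathbb T$.

**Lemma 2.7 (Regularity in Space).** There are functions $H^\tau$, bounded in $L^2(0,T;H^1)$, such that $f^\tau-H^\tau\to0$ in $L^1(Q)$.

*Proof.* By Lemma A.2(a,b) and (2.12), $f^\tau-(f^\tau)^\sharp\to0$ in $L^1(Q)$, and $\nabla(f^\tau)^\sharp$ is bounded in $L^2(Q)$. It remains to show that the mean $\int f^\tau(t)$ is bounded, up to a term that vanishes in $L^1(0,T)$.

Taking positive parts in (2.4) gives
$$(\kappa+\Lambda^{-1})\int(f_{j+1})_+\le\kappa\int(f_j)_++1.$$
Hence $\int(f_j)_+\le C$ and $\int(g_j)_+\le C$ for all $j$.

Let $\eta_j=\kappa^{-1}\int G_j\ge0$ and $Y_j=\eta_j-\int f_j$. By Lemma 2.3 and (2.12), $h\sum\eta_j\le C\tau$. Using (2.4), (2.10) with $\varphi=1$, (2.9) and (2.12), we get
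$$\kappa(Y_{j+1}-Y_j)\le C+\int g_{j+1}+C\tau\|g_{j+1}\|_1\le C-c\int(f_{j+1})_-\le C-cY_{j+1}+c\,\eta_{j+1}.$$
Choose a constant $M\ge\max(Y_0,C/c)$. Then
$$(\kappa+c)(Y_{j+1}-M)_+\le\kappa(Y_j-M)_++c\,\eta_{j+1},$$
so $h\sum(Y_j-M)_+\le C\tau$. Since $-Y_j\le\int f_j\le C$, the claim follows. ∎

**Lemma 2.8 (Regularity in Time).** Let $\varphi$ be smooth.

(a) The functions $t\mapsto\int\varphi\ell^\tau(t)$ are relatively compact in $L^1(0,T)$. They differ from $y_{\lfloor t/\tau\rfloor}$ by a term that vanishes in $L^1(0,T)$.

(b) The numbers $Z_j=\int\varphi(f_j-G_j/\kappa)$ satisfy $h\sum|Z_j-\int\varphi f_j|\to0$, and for $j\in B_k$
$$\kappa(Z_{j+1}-Z_j)+\int\varphi g_{j+1}=\int\varphi\ell^k+e_j,\qquad\text{where }\ h\sum_j|e_j|\to0.\tag{2.14}$$

*Proof.* By linearity we may assume $\varphi>0$. The first claim of (b) follows from Lemma 2.3 and (2.12). By (2.4), the error in (2.14) is
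$$e_j=\int\varphi(\log\nu_j-\ell^k)-\int\varphi(G_{j+1}-G_j).$$
Thus $L^{-1}\sum_{j\in B_k}e_j=y_{k+1}-y_k$. By (2.9) and (2.10), $e_j\ge-C_\varphi\tau(1+\|g_{j+1}\|_1)$. Lemma 2.3 and (2.12) give $|y_0|\le C$ and $y_N\le C$. It follows that $L^{-1}\sum_j|e_j|\le C$. This proves (2.14), and shows that $(y_k)$ has bounded variation.

By Lemma 2.3, (a) now reduces to $\tau\sum_kL^{-1}\int G_{kL}\to0$. Sum (2.10), with $\varphi=1$, over the last $i$ indices of $B_k$. Since $\int\log\nu_j\le0$, we obtain
$$\int G_{(k+1)L}\le\int G_{(k+1)L-i}+Ci+C\tau\sum_{j\in B_k}(1+\|g_{j+1}\|_1).$$
Fix $\beta\in(0,1)$ and average over the integers $0\le i<\beta L$. Then multiply by $\tau/L$ and sum over $k$. With Lemma 2.3 and (2.12), this gives
$$\tau\sum_k\frac1L\int G_{kL}\le C\Big(\frac\theta\beta+\beta+\tau\Big).$$
Take $\beta=\sqrt\theta$. ∎

**Proposition 2.9 (Compactness).** Along a subsequence, $g^\tau\to g$ in $L^1(Q)$, and $\int\varphi\ell^\tau\to\int\varphi g$ in $L^1(0,T)$ for every smooth $\varphi$. Moreover $g\in L^2(Q)$.

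*Proof.* By Lemma 2.8(a), (2.12) and a diagonal argument, we may assume that $\int\varphi\ell^\tau\to y^\varphi$ in $L^1(0,T)$ for every smooth $\varphi$.

Let $\varphi\ge0$ have integral one. Let $\zeta$ be smooth on $[0,T]$ and put $\bar Z_j=\Phi(\zeta(jh))$, so that $\kappa|\bar Z_{j+1}-\bar Z_j|\le C_\zeta\theta$. The numbers $Z_j-\bar Z_j$ and $\Gamma(Z_j)-\zeta(jh)$ have the same sign. Hence (2.14) gives
$$\begin{aligned}&\kappa|Z_{j+1}-\bar Z_{j+1}|+\big|\Gamma(Z_{j+1})-\zeta((j+1)h)\big|\\&\quad\le\kappa|Z_j-\bar Z_j|+\Big|\int\varphi\ell^k-\zeta((j+1)h)\Big|+\Big|\Gamma(Z_{j+1})-\int\varphi g_{j+1}\Big|+|e_j|+C_\zeta\theta.\end{aligned}$$
Multiply by $h$, sum over $j$, pass to the limit, and then let $\zeta\to y^\varphi$ in $L^1(0,T)$. We obtain
$$\limsup\int_0^T\Big|\Gamma\Big(\int\varphi f^\tau\Big)-y^\varphi\Big|\,dt\le\limsup\int_Q\varphi\,\Big|g^\tau-\Gamma\Big(\int\varphi f^\tau\Big)\Big|.$$

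Take a smooth partition of unity $(\psi_i)$ subordinate to balls of radius $\beta$ with bounded overlap, and set $\varphi_i=\psi_i/\int\psi_i$. The last inequality, Lemma 2.7 and Poincaré's inequality give, for every $\eta>0$,
$$\limsup\Big\|g^\tau-\sum_i\psi_iy^{\varphi_i}\Big\|_{L^1(Q)}\le2\limsup\sum_i\int_Q\psi_i\Big|\Gamma(f^\tau)-\Gamma\Big(\int\varphi_if^\tau\Big)\Big|\le2T\eta+C_\eta\beta.$$
Therefore $g^\tau$ is a Cauchy sequence in $L^1(Q)$.

The first term of (2.14) is $\theta$ times a difference quotient of a function bounded in $L^1(0,T)$. It thus vanishes in the sense of distributions, and $y^\varphi=\int\varphi g$. Finally, $\Phi(g)\in L^2(Q)$ by Lemma 2.7, so $g\in L^2(Q)$. ∎

Suppose now that $\varepsilon/(4\tau)=1/(2\kappa)\to\alpha\ge0$. Write $\Phi_\alpha(g)=\Phi(g)+\alpha g$ and
$$\mathcal D_\varphi(g)=\int\varphi\,\frac{|\nabla\Phi_\alpha(g)|^2}{\Phi_\alpha'(g)}-\int\nabla\varphi\cdot\nabla\big(\Phi_\alpha(g)+v\big)-\int g\operatorname{div}(\varphi\nabla v).\tag{2.15}$$
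The quotient is set to zero where $\Phi_\alpha'(g)=0$. On that set $\nabla\Phi_\alpha(g)=0$ almost everywhere.

**Proposition 2.10 (Liminf Condition).** Let $J$ be a bounded interval, and let $\varphi>0$ be smooth. Let $g^\tau$ be any functions that are continuous in space and piecewise constant in time, with $g^\tau\to g$ in $L^1(J\times\mathbb T)$. If $\liminf\int_JD_\varphi(g^\tau)<\infty$, then $\nabla\Phi_\alpha(g)\in L^2(J\times\mathbb T)$ and
$$\liminf\int_JD_\varphi(g^\tau)\,dt\ge\int_J\mathcal D_\varphi(g)\,dt.$$
No assumption on $\theta$ is needed here.

*Proof.* By (2.9) and Fatou's lemma, it suffices to bound $\liminf\int_JD^s_\varphi(g^\tau)$ from below for fixed $s\in(0,1]$. We pass to a subsequence that realizes this lower limit, which we may assume finite. With the notation of Lemma 2.4, (2.9) gives $\iint S_V(f)=O(\tau)$. Put $\beta=2s\alpha$. We treat the three terms of (2.8) in turn.

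By Lemma A.1(a), the first term converges to
$$-\iint(g-\log\varphi)\big(\operatorname{div}(\varphi\nabla v)+(\alpha-\beta)\Delta\varphi\big).$$

By Lemma A.2(b,c), $f^\flat\to\Phi_\beta(g)$ in $L^1$ and $\nabla f^\flat$ is bounded in $L^2$. The third term therefore converges to $-\iint\nabla\varphi\cdot\nabla\Phi_\beta(g)$.

For the second term, let $\Psi=\Phi+\frac s\kappa\mathrm{id}$. Take finitely many adjacent compact intervals $J_i\subset\mathbb R$, and let $\pi_i$ be the projection onto $J_i$. Set $f^i=\Psi(\pi_i(g^\tau))$ and $\lambda_i=\max_{J_i}\Psi'>0$. Both $g^\tau-\sum_if^i/\lambda_i$ and $f-f^i$ are non-decreasing functions of $g^\tau$. Applying Lemma A.3 twice gives
$$(K_V-K_{V+f})g^\tau\ge\sum_i\lambda_i^{-1}(K_V-K_{V+f})f^i\ge\sum_i\lambda_i^{-1}S_V(f^i).$$
Likewise $S_V(f^i)\le S_V(f)$. By Lemma A.2(b), $(f^i)^\sharp\to\Phi_\beta(\pi_i(g))$ in $L^1$. Lemma A.2(a) and weak lower semicontinuity then give
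$$\liminf\frac1\tau\iint\varphi S_V(f^i)\ge\iint\varphi\,\mathbf 1_{\{g\in J_i\}}|\nabla\Phi_\beta(g)|^2.$$
Refine the intervals and let them exhaust $\mathbb R$. The lower limit of the second term is then at least $\iint\varphi|\nabla\Phi_\beta(g)|^2/\Phi_\beta'(g)$.

If $\alpha=0$, the three limits add up to $\int_J\mathcal D_\varphi(g)$. If $\alpha>0$, then $\nabla g\in L^2$ and the last integral equals $\iint\varphi(\Phi'(g)+\beta)|\nabla g|^2$. The sum of the three limits is then affine in $\beta$. Its mean over $s$ is its value at $\beta=\alpha$, which is $\int_J\mathcal D_\varphi(g)$. ∎

### 2.5. Convergence to the Nonlinear Diffusion PDE

**Theorem 2.11.** Let Assumption 2.1 hold, and let $\rho_0$ and $q_0$ be as in Definition 2.2. Suppose that
$$\tau\to0,\qquad\frac\varepsilon{4\tau}\to\alpha\in[0,\infty),\qquad\frac{L\varepsilon}{\tau^2}\to\infty.$$
Then $(\rho^\tau)$ is relatively compact in $L^1((0,T)\times\mathbb T)$, and every cluster point is a weak solution of (2.1).

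*Proof.* Starting from any subsequence, extract the limit $g$ of Proposition 2.9 and put $\rho=e^g$. For smooth $\psi$ we have
$$\int e^\psi(1+\ell^\tau-\psi)\le\int e^{\ell^\tau}\le1.$$
Passing to the limit and optimizing over $\psi$ gives $\int\rho(t)\le1$ for a.e. $t$.

*Step 1: inequality for the logarithm.* By (2.11), $\int_0^TD_1(g^\tau)\le C$. Proposition 2.10 then shows that $\nabla\Phi_\alpha(g)\in L^2(Q)$ and that $|\nabla\Phi_\alpha(g)|^2/\Phi_\alpha'(g)\in L^1(Q)$.

Fix a smooth $\varphi>0$. Along a further subsequence, $y_{\lfloor t/\tau\rfloor}\to\int\varphi g(t)$ for a.e. $t$, by Lemma 2.8(a) and Proposition 2.9. Also $y_0\to\int\varphi\log\rho_0$, because $\|G_0\|_\infty/L\le C\theta$. We sum (2.11) between two times and apply Proposition 2.10. The incomplete blocks at the two ends are handled by the lower bound (2.9). This gives
$$\int\varphi\,\big(g(t_2)-g(t_1)\big)\ge\int_{t_1}^{t_2}\mathcal D_\varphi(g)\,dt\tag{2.16}$$
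for $t_1<t_2$ outside a null set, and also for $t_1=0$ with $g(0)=\log\rho_0$.

Using a countable dense family of test functions, we may take the null set independent of $\varphi$. By mollification, (2.16) extends to all non-negative $\varphi\in H^1\cap L^\infty$.

*Step 2: $\rho$ is a supersolution.* For $m\ge1$ define
$$\chi_m(g)=\exp\int_0^g\min(1,m\Phi_\alpha')\mathbf 1_{[-m,m]},\qquad X_m(g)=1+\int_0^g\chi_m,\qquad P_m(g)=\int_0^g\chi_m\Phi_\alpha'.$$
Then $X_m$ is convex and Lipschitz. The function $\chi_m(g)$ is a bounded Lipschitz function of $\Phi_\alpha(g)$, and
$$\nabla\chi_m(g)\cdot\nabla\Phi_\alpha(g)\le\chi_m(g)\frac{|\nabla\Phi_\alpha(g)|^2}{\Phi_\alpha'(g)},\qquad g\nabla\chi_m(g)=\nabla\big(g\chi_m(g)-X_m(g)\big).\tag{2.17}$$

Let $0\le\psi\in C_c^\infty([0,T)\times\mathbb T)$ and $\varphi(t)=\psi(t)\chi_m(g(t))$. For small $\sigma>0$ and a.e. $t$, convexity and (2.16) give
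$$\int\psi(t)\big[X_m(g(t+\sigma))-X_m(g(t))\big]\ge\int_t^{t+\sigma}\mathcal D_{\varphi(t)}(g(t'))\,dt'.$$
Divide by $\sigma$, integrate in $t$, and let $\sigma\to0$. The time averages of $\varphi$ are bounded and converge in $L^2(0,T;H^1)$, so the right side tends to $\int_0^T\mathcal D_\varphi(g)$.

On the left we move the difference quotient onto $\psi$. This produces the boundary term $-\sigma^{-1}\int_0^\sigma\int\psi X_m(g)$. To estimate it, use
$$X_m(g)\ge X_m(\tilde g)+\chi_m(\tilde g)(g-\tilde g)$$
with $\tilde g$ smooth. Apply (2.16) with $t_1=0$ and test function $\psi(0)\chi_m(\tilde g)$, and then let $\tilde g\to\log\rho_0$ in $L^1$. The upper limit of the boundary term is thus at most $-\int\psi(0)X_m(\log\rho_0)$.

Together with (2.17), this yields
$$-\int_QX_m(g)\,\partial_t\psi-\int\psi(0)X_m(\log\rho_0)\ge\int_Q\Big(P_m(g)\Delta\psi+\psi\chi_m(g)\Delta v-X_m(g)\operatorname{div}(\psi\nabla v)\Big).$$
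As $m\to\infty$, both $\chi_m(g)$ and $X_m(g)$ tend to $\rho$, and $P_m(g)$ tends to $p(\rho)+\alpha\rho$ up to a constant. All three are dominated by $C(1+|g|+e^g)$. Hence, for all $\psi\ge0$,
$$\mathcal R(\psi):=-\int_Q\Big(\rho\,\partial_t\psi+(p(\rho)+\alpha\rho)\Delta\psi-\rho\nabla v\cdot\nabla\psi\Big)-\int\rho_0\psi(0)\ge0.$$

*Step 3: $\rho$ is a solution.* For a non-increasing $\zeta\in C_c^\infty([0,T))$ we have
$$0\le\mathcal R(\zeta)=\int_0^T|\zeta'|\Big(\int\rho-1\Big)dt\le0.$$
Thus $\int\rho(t)=1$ for a.e. $t$, and $\mathcal R(\zeta)=0$. Every test function satisfies $|\psi|\le\zeta$ for some such $\zeta$. Then $\mathcal R(\zeta\pm\psi)\ge0$ gives $\mathcal R(\psi)=0$.

*Step 4: strong convergence.* Let $\psi$ be smooth on $\overline Q$. Since $\ell^\tau\le\log\rho^\tau$ and $\int\rho=1$,
$$\int_0^T\mathrm{KL}(e^\psi|\rho^\tau)\,dt\le T-\int_Qe^\psi(1+\ell^\tau-\psi)\longrightarrow\int_0^T\mathrm{KL}(e^\psi|\rho)\,dt.$$
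Both $\rho$ and $\log\rho$ are integrable. The limit can therefore be made arbitrarily small by taking for $\psi$ a smoothed truncation of $\log\rho$. Hence $\sqrt{\rho^\tau}\to\sqrt\rho$ in $L^2(Q)$, and $\rho^\tau\to\rho$ in $L^1(Q)$. ∎

**Remark 2.12 (Uniqueness).** Suppose that $\rho_0\in L^2$, and that $\inf p'+\alpha>0$ or $v$ is constant. Then the weak solution is unique, so the whole sequence converges.

To see this, let $P(s)=p(s)+\alpha s$ and note that $cs\le P(s)\le Cs$. Mollify (2.1) in space with a non-negative kernel, and test with $(1-\Delta)^{-1}\rho_\eta$, where $\rho_\eta$ is the mollified density. This gives
$$\frac{d}{dt}\|\rho_\eta\|_{H^{-1}}^2+c\|\rho_\eta\|_2^2\le C\|\rho_\eta\|_{H^{-1}}^2,$$
so $\rho\in L^2(Q)$. The difference $z=\rho-\tilde\rho$ of two solutions then satisfies
$$\frac12\frac d{dt}\|z\|_{\dot H^{-1}}^2+\int\big(P(\rho)-P(\tilde\rho)\big)z\le\|\nabla v\|_\infty\|z\|_2\|z\|_{\dot H^{-1}}.$$
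Gronwall's lemma gives $z=0$.

### 2.6. Application to the Porous Medium Equation

Assumption 2.1 allows the diffusion to degenerate at positive densities. Solutions with a free boundary can therefore be computed by shifting the vacuum.

**Corollary 2.13.** Let $m>1$, and let $\rho_0$ be a probability density with $0\le\rho_0\le M$. Let $\rho$ be the bounded weak solution of $\partial_t\rho=\Delta\rho^m$ with datum $\rho_0$. Run the scheme from $(1+\rho_0)/2$, with $v=0$ and
$$p'(s)=m\min(|2s-1|,M)^{m-1}.$$
If $\varepsilon/\tau\to0$ and $L\varepsilon/\tau^2\to\infty$, then $2\rho^\tau-1\to\rho$ in $L^1(Q)$.

*Proof.* This pressure satisfies Assumption 2.1. The comparison principle gives $0\le\rho\le M$ [21]. Hence $(1+\rho)/2$ solves (2.1) with $\alpha=0$. Apply Theorem 2.11 and Remark 2.12. ∎

## 3. Sharpness of the Threshold

### 3.1. Necessity of the Two Conditions

Recall that $\tau\to0$ and that $\varepsilon/\tau$ is bounded.

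**Theorem 3.1.** Let Assumption 2.1 hold and let $q_0=0$. Let $\rho_0$ be smooth and positive, and not a stationary solution of (2.1) with $\alpha=0$. The following are equivalent:

(i) $\varepsilon/\tau\to0$ and $L\varepsilon/\tau^2\to\infty$;

(ii) $(\rho^\tau)$ is relatively compact in $L^1(Q)$, and its cluster points are weak solutions of (2.1) with $\alpha=0$.

*Proof.* Theorem 2.11 shows that (i) implies (ii). Assume (ii), and suppose that $\theta\ge\theta_0>0$ along a subsequence. Then $\kappa=\theta L/\tau\to\infty$. By Proposition 2.6, the norms $\|f_j\|_1$ and $\|g_j\|_1$ are bounded. Summing (2.4) then gives
$$\|f_j-f_0\|_1\le C(jh+\tau).\tag{3.1}$$

We claim that for every smooth $\varphi>0$,
$$\liminf_{\tau\to0}\int\varphi\,\big(\log\rho^\tau(t)-\log\rho_0\big)\ge-o(t)\qquad\text{as }t\to0.\tag{3.2}$$
If this fails, there are $\eta>0$, times $t_i\to0$ and step sizes $\tau_i=o(t_i)$ for which the integral at time $t_i$ is less than $-\eta t_i$. Let $t_i'=\tau_i\lfloor t_i/\tau_i\rfloor$. We have $G_0=0$, and $L^{-1}\int\varphi G_j\ge-C\tau$ by Lemma 2.3. Hence (2.11) gives
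$$\limsup_i\frac1{t_i'}\int_0^{t_i'}D_\varphi(g^{\tau_i})\,dt\le-\eta.$$
By (3.1), the rescaled functions $t\mapsto g^{\tau_i}(t_i't)$ converge in $L^1((0,1)\times\mathbb T)$ to $g_0=\Gamma(-v)$. Proposition 2.10 yields $\mathcal D_\varphi(g_0)\le-\eta$.

On the other hand,
$$\mathcal D_\varphi(g_0)=\int\varphi\frac{|\nabla v|^2}{\Phi'(g_0)}-\int\Gamma(-v)\operatorname{div}(\varphi\nabla v)\ge0.$$
To see the inequality, replace $\Gamma$ by $\int_0^{\,\cdot}\min(\Gamma',m)$ in the last integral, integrate by parts, and let $m\to\infty$. This contradiction proves (3.2).

Let $\rho$ be a cluster point of the subsequence. Taking $\varphi=\rho_0$ in (3.2) shows that $\rho(t)\to\rho_0$ in $L^1$ as $t\to0$, outside a null set of times. Next take $\varphi=\psi\rho_0$ with $\psi>0$ smooth, and use $\log x\le x-1$. This gives
$$\int\psi\,(\rho(t)-\rho_0)\ge-o(t).$$
Mass is conserved, so we may add constants to $\pm\psi$. Thus $\int\psi(\rho(t)-\rho_0)=o(t)$ for every smooth $\psi$. The weak formulation of (2.1) now gives
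$$\int\big(p(\rho_0)\Delta\psi-\rho_0\nabla v\cdot\nabla\psi\big)=0.$$
So $\rho_0$ is stationary, which was excluded. Hence $\theta\to0$.

Finally, suppose that $\varepsilon/(4\tau)\to\alpha>0$ along a subsequence. By Theorem 2.11 and (ii), a cluster point solves (2.1) both with this $\alpha$ and with $\alpha=0$. Then $\Delta\rho=0$, so $\rho\equiv1$, and $\rho_0$ is again stationary. ∎

### 3.2. Error Estimate and Critical Regime

We now take $u(s)=s\log s-s$, so that $\Phi$ is the identity and all $q_j$ are smooth. One estimate will give both a rate of convergence and the limit at the threshold.

**Theorem 3.2.** Suppose that $\theta$ is bounded. Let $\bar\rho>0$ and $\bar q$ be smooth on $[0,T]\times\mathbb T$, with $\partial_t\bar\rho=\operatorname{div}(\bar\rho\nabla\bar q)$ and $\bar\rho(0)=\rho_0$. Set
$$R=\theta\,\partial_t\bar q+\bar q-\log\bar\rho-v.$$
Then
$$\max_{k\le N}\mathrm{KL}\big(\bar\rho(k\tau)\,|\,\rho^k\big)\le C\Big(\tau+\frac\varepsilon\tau+\theta\,\|\nabla q_0-\nabla\bar q(0)\|_2^2+\int_0^T\|\nabla R\|_2^2\,dt\Big).$$

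*Proof.* Set $\delta=\tau+1/\kappa$, $q^k=q_{kL}$, and
$$\beta_k=h\sum_{j\in B_k}(1+\|g_{j+1}\|_1).$$
Then $\beta_k\ge\tau$ and $\sum_k\beta_k\le C$. Let $\hat g$ and $\hat q$ be the means of $g_{j+1}$ and $q_{j+1}$ over $j\in B_k$. By (2.4) and Proposition 2.6,
$$\theta(q^{k+1}-q^k)=\tau(\ell^{k+1}-\hat g),\qquad\theta\|\hat q-q^{k+1}\|_1\le C\beta_k,\qquad\theta\|q_j\|_1\le C.\tag{3.3}$$
Below, $\bar\rho$, $\bar q$, $R$ and their derivatives are evaluated at time $k\tau$. Integrals that are linear in $\nabla q_j$ are estimated by $\|q_j\|_1$ after an integration by parts.

*The modulated energy.* Apply (2.6) with $V=\bar q$ and $f=q^k-\bar q$, and use Lemma A.1(a,b). We obtain a function
$$e^k=\frac\kappa L\big(K_Vf-f^\flat\big)\ge0$$
such that, for smooth $\psi$,
$$\frac1L\int\psi G_{kL}=\int\psi e^k+\theta\int\psi\Big(\nabla\bar q\cdot\nabla q^k-\frac12|\nabla\bar q|^2\Big)+O(\delta).\tag{3.4}$$
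Define
$$\mathcal E_k=\int\bar\rho\Big(\log\bar\rho-\ell^k+\frac{G_{kL}}L\Big)-\theta\int\bar\rho\Big(\nabla\bar q\cdot\nabla q^k-\frac12|\nabla\bar q|^2\Big).$$
By (3.4) and Lemma A.1(b),
$$\mathcal E_k\ge\mathrm{KL}(\bar\rho|\rho^k)+\int\bar\rho e^k-C\delta,\qquad\mathcal E_0\le C\theta\|\nabla q_0-\nabla\bar q(0)\|_2^2+C\delta.\tag{3.5}$$

*The dissipation.* For $j\in B_k$ let $d=q_{j+1}-\bar q$. Then
$$w=g_{j+1}-\log\bar\rho=d+R-\theta\partial_t\bar q.$$
Lemma 2.4, with $S=S_{\bar q}(d)$, gives
$$\tau D_{\bar\rho}(g_{j+1})\ge\int\bar\rho\,(w-K_{\bar q}w)+\int\bar\rho S+\int\bar\rho\,(K_{\bar q}-K_{\bar q+d})(R-\theta\partial_t\bar q).$$
By Lemma A.1(a), the first term is $-\tau\int w\,\partial_t\bar\rho+O(\tau\delta\|w\|_1)$. By Lemma A.2(c), the last term is
$$\tau\int\bar\rho\,\nabla(R-\theta\partial_t\bar q)\cdot\nabla d^\flat+\tau\,O\big(\|S\|_1+\|S\|_1^{1/2}\big).$$
In the part containing $R$ we use $\tau|\nabla d^\flat|^2\le CS$. In the part containing $\partial_t\bar q$ we replace $d^\flat$ by $d$, using Lemma A.2(b). Young's inequality absorbs the resulting errors into $\int\bar\rho S$, and we find
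$$D_{\bar\rho}(g_{j+1})\ge-\int w\,\partial_t\bar\rho-\theta\int\bar\rho\,\nabla\partial_t\bar q\cdot\nabla d-C\|\nabla R\|_2^2-C\delta(1+\|g_{j+1}\|_1).\tag{3.6}$$

*The increment.* We pass from $\mathcal E_k$ to $\mathcal E_{k+1}$ in two stages. First we advance the discrete unknowns, keeping $(\bar\rho,\bar q)$ fixed. By (2.11), (3.6) and the first identity in (3.3), the change is at most
$$\tau\int(\ell^{k+1}-\log\bar\rho)\,\partial_t\bar\rho+\tau\theta\int\bar\rho\,\nabla\partial_t\bar q\cdot\nabla(\hat q-\bar q)+C\tau\|\nabla R\|_2^2+C\delta\beta_k.$$
Then we advance $(\bar\rho,\bar q)$. Apply (3.4) at step $k+1$, with $\psi$ the difference quotient of $\bar\rho$. The change is at most
$$\tau\int(\log\bar\rho-\ell^{k+1})\,\partial_t\bar\rho-\tau\theta\int\bar\rho\,\nabla\partial_t\bar q\cdot\nabla(q^{k+1}-\bar q)+C\tau\int e^{k+1}+C\tau\delta.$$
The first terms of the two bounds cancel. The second terms add up to $O(\tau\beta_k)$ by (3.3). Using (3.5), we get
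$$\mathcal E_{k+1}-\mathcal E_k\le C\tau\,\mathcal E_{k+1}+C\tau\|\nabla R\|_2^2+C\delta\beta_k.$$
The discrete Gronwall lemma and (3.5) give the result. ∎

**Corollary 3.3.** Let $u(s)=s\log s-s$, and let $\rho_0$ be smooth and positive.

(a) Let $\rho$ solve the Fokker–Planck equation, which is (2.1) with $\alpha=0$. If $\theta$ is bounded, then
$$\max_{k\le N}\|\rho^k-\rho(k\tau)\|_1^2\le C\Big(\tau+\frac\varepsilon\tau+\frac{\tau^2}{L\varepsilon}\Big).$$
If $q_0=\log\rho_0+v$, the last term can be replaced by its square.

(b) Suppose that $\theta\to\theta_*\in(0,\infty)$, and let $q_0$ be any smooth function. For $T$ small enough, the scheme converges in $L^\infty(0,T;L^1)$ to the density $\bar\rho$ of the smooth solution of
$$\partial_t\bar\rho=\operatorname{div}(\bar\rho\nabla\bar q),\qquad\theta_*\partial_t\bar q+\bar q=\log\bar\rho+v,\qquad(\bar\rho,\bar q)|_{t=0}=(\rho_0,q_0).\tag{3.7}$$
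This density solves the Fokker–Planck equation only if $\rho_0$ is stationary.

*Proof.* For (a), take $\bar\rho=\rho$ and $\bar q=\log\rho+v$ in Theorem 3.2. Then $R=\theta\partial_t\bar q$, and Pinsker's inequality gives the bound.

For (b), eliminating $\bar\rho$ from (3.7) gives
$$\theta_*\big(\partial_t^2\bar q-\nabla\bar q\cdot\nabla\partial_t\bar q\big)-\Delta\bar q+\partial_t\bar q=\nabla\bar q\cdot\nabla(\bar q-v).$$
This is a strictly hyperbolic quasilinear equation with smooth Cauchy data, so it has a smooth solution for a short time [14]. Theorem 3.2 applies with $R=(\theta-\theta_*)\partial_t\bar q\to0$, and $\varepsilon/\tau=2\tau/(L\theta)\to0$.

If $\bar\rho$ also solves the Fokker–Planck equation, then $\operatorname{div}(\bar\rho\nabla(\bar q-\log\bar\rho-v))=0$. Hence $\nabla\bar q=\nabla(\log\bar\rho+v)$, and (3.7) gives $\nabla\partial_t\bar q=0$. So $\nabla\log\bar\rho$ does not depend on time, and neither does $\bar\rho$. ∎

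## Conclusion

The entropic JKO scheme can be run without solving its steps. With warm starts and the output (2.2), it converges exactly when $\tau/\varepsilon$ diverges and the total number of Sinkhorn iterations is large compared with $\tau/\varepsilon$. With fewer iterations the potential lags behind the density. For linear diffusion, the limit at the threshold is a damped wave.

Three cases remain open: hard congestion, degenerate diffusion with both vacuum and drift, and the effect of a spatial grid.

## Appendix A. Useful Results

In Lemmas A.1 and A.2, the functions $V$ and $\varphi$ range over bounded subsets of $C^\infty(\mathbb T)$. As before, $\kappa$ is bounded below and $\tau$ is small.

**Lemma A.1 (Smooth Tilts).** Uniformly on $\mathbb T$:

(a) $K_V^*\varphi=\varphi+\tau\operatorname{div}(\varphi\nabla V)+\frac\tau{2\kappa}\Delta\varphi+O(\tau^2)$;

(b) $G(V)=\kappa\tau\big(\frac12|\nabla V|^2+O(\tau+1/\kappa)\big)$;

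(c) $\int|y-x|^2K_V(x,dy)\le C\tau$.

Moreover, for $H\in W^{1,1}(\mathbb T)$:

(d) $\iint|H(y)-H(x)|\,K_V(x,dy)\,dx\le C\sqrt\tau\,\|\nabla H\|_1$.

*Proof.* We have $K=e^{\tau\Delta/2\kappa}$. The function $V_t=-\kappa^{-1}\log(e^{t\Delta/2\kappa}e^{-\kappa V})$ solves
$$\partial_tV_t+\tfrac12|\nabla V_t|^2=\tfrac1{2\kappa}\Delta V_t,\qquad V_0=V.$$
In the usual $H^m$ energy estimates the viscous term has the favorable sign. So $V_t$ stays bounded in $C^\infty$ on a time interval that does not depend on $\kappa$. Since $G(V)=\kappa(V-V_\tau)$, (b) follows by Taylor expansion in $t$.

By Doob's transform, $K_V(x,\cdot)$ is the law of $X_\tau(x)$, where
$$dX_t=-\nabla V_{\tau-t}(X_t)\,dt+\kappa^{-1/2}dB_t,\qquad X_0=x.$$
Hence $K_V^*\varphi$ is the value at time $\tau$ of the solution of
$$\partial_t\varphi_t=\operatorname{div}(\varphi_t\nabla V_{\tau-t})+\tfrac1{2\kappa}\Delta\varphi_t,\qquad\varphi_0=\varphi.$$
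This solution is also bounded in $C^\infty$ uniformly in $\kappa$, which gives (a).

For every Brownian path, $X_\tau(x)=x+\kappa^{-1/2}B_\tau+O(\tau)$ and $\nabla X_\tau=\mathrm{Id}+O(\tau)$. This gives (c). It also shows that the maps $(1-\lambda)\mathrm{id}+\lambda X_\tau$, $\lambda\in[0,1]$, are diffeomorphisms of $\mathbb T$ with Jacobian at least $1/2$. Integrating $\nabla H$ along them gives (d). ∎

**Lemma A.2 (Rough Tilts).** Let $f$ be continuous and $S=S_V(f)$. There is a smooth function $f^\sharp$ such that:

(a) $f^\flat\le f^\sharp\le K_Vf$ and $\tau|\nabla f^\sharp|^2\le(1+C\tau)S$;

(b) $\|f-f^\sharp\|_1+\|f-f^\flat\|_1\le C\big(\|S\|_1+\|S\|_1^{1/2}\big)$;

(c) $\tau|\nabla f^\flat|^2\le CS$, and for smooth $\psi$,
$$|K_{V+f}\psi-K_V\psi+\tau\nabla\psi\cdot\nabla f^\flat|\le C\|\nabla^2\psi\|_\infty\,\tau\,(S+\sqrt S).$$

*Proof.* We use Talagrand's inequality [19]: if $\mu=e^{-U}dy$ is a probability measure on $\mathbb R^n$ with $\nabla^2U\ge\lambda>0$, then $W_2^2(\nu,\mu)\le\frac2\lambda\mathrm{KL}(\nu|\mu)$ for every probability measure $\nu$.

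Fix $x$, and take $\mu=K_V(x,\cdot)$ and $\nu=K_{V+f}(x,\cdot)$. Then $\lambda=\frac\kappa\tau(1-C\tau)$ is admissible, and $\mathrm{KL}(\nu|\mu)=\kappa(f^\flat-K_{V+f}f)(x)$. Differentiating the Gaussian kernel shows that the mean of $\nu$ minus the mean of $\mu$ is $-\tau\nabla f^\flat(x)$. Therefore
$$\tau^2|\nabla f^\flat|^2\le W_2^2(\nu,\mu)\le2\tau(1+C\tau)\big(f^\flat-K_{V+f}f\big)\le C\tau S.\tag{A.1}$$

(c) The first bound is contained in (A.1). Let $(Y,Y')$ be an optimal coupling of $\mu$ and $\nu$. Then
$$|\psi(Y')-\psi(Y)-\nabla\psi(x)\cdot(Y'-Y)|\le\|\nabla^2\psi\|_\infty|Y'-Y|\,\big(|Y-x|+|Y'-Y|\big).$$
Take expectations, and use (A.1) and Lemma A.1(c).

(a) We argue as for De Giorgi's variational interpolation [2]. The functions $f_s=(sf)^\flat/s$ decrease from $f_{0^+}=K_Vf$ to $f_1=f^\flat$. Applying (A.1) to $sf$ gives
$$-\partial_sf_s=\frac{(sf)^\flat-K_{V+sf}(sf)}{s^2}\ge\frac{\tau|\nabla f_s|^2}{2(1+C\tau)}.$$
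Integrate in $s$ and add (A.1). We obtain
$$(1+C\tau)S\ge\frac\tau2\Big(|\nabla f_1|^2+\int_0^1|\nabla f_s|^2ds\Big).$$
Set $f^\sharp=\frac12\big(f_1+\int_0^1f_s\,ds\big)$ and use Jensen's inequality.

(b) Under $\mu$, the variable $\xi=-\kappa(f-K_Vf(x))$ is centered, and
$$\log\mathbb Ee^\xi=\kappa(K_Vf-f^\flat)\le\kappa S.$$
Let $m=\mathbb E\xi_+=\frac12\mathbb E|\xi|$. By convexity,
$$\mathbb Ee^\xi\ge1+\mathbb E(e^{\xi_+}-1-\xi_+)\ge e^m-m.$$
Since $\log(e^m-m)\ge c\min(m,m^2)$, we get
$$\int|f(y)-K_Vf(x)|\,K_V(x,dy)\le C\big(S+\sqrt{S/\kappa}\big)(x).$$
Combine this with $|K_Vf-f^\sharp|\le S$, and with Lemma A.1(d) for $H=f^\sharp$. By (a), the result is
$$\int|f-f^\sharp|\,K_V^*1\le C\big(\|S\|_1+\|S\|_1^{1/2}\big).$$
Finally, $K_V^*1\ge1/2$ by Lemma A.1(a), and $|f^\sharp-f^\flat|\le S$. ∎

**Lemma A.3 (Monotone Tilts).** Let $V$, $f$ and $\tilde f$ be continuous. If $f$ and $\tilde f$ are non-decreasing functions of a common function, then $K_{V+f}\tilde f\le K_V\tilde f$.

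*Proof.* For all $y,y'$ we have
$$\big(e^{-\kappa f(y)}-e^{-\kappa f(y')}\big)\big(\tilde f(y)-\tilde f(y')\big)\le0.$$
Integrating against $K_V(x,dy)\,K_V(x,dy')$ gives $K_V(e^{-\kappa f}\tilde f)\le K_Ve^{-\kappa f}\cdot K_V\tilde f$. ∎
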